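\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\side}{side}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Phase Transitions for BMS Measures]{Phase Transitions for Bowen--Margulis--Sullivan Measures of Finitely Generated Transverse Groups}
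\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated geometrically infinite subgroup of $\PSL(2,\C)$ never has finite Bowen--Margulis--Sullivan (BMS) measure. In this paper, we prove that every Zariski dense quasiconformal self-joining of such a group in $\PSL(2,\C)^k$, $k\geq 2$, has finite BMS measure for a nonempty open set of linear functionals. The functionals split into three nonempty phases: convergent, divergent without a critical gap at infinity, and strongly positively recurrent. This yields transverse closed surface groups that have finite BMS measure and are not relatively Anosov. We also construct a finitely generated Zariski dense transverse group which has a finite BMS measure without a critical gap, and whose growth indicator is not strictly concave.
\end{abstract}
\maketitle

\section{Introduction}

Finiteness of the Bowen--Margulis--Sullivan (BMS) measure is the hypothesis behind most mixing, counting and equidistribution theorems for discrete groups of infinite covolume. See Roblin \cite{Rob} for negative curvature, and Blayac--Canary--Zhu--Zimmer \cite{BCZZ2} for Gromov--Patterson--Sullivan (GPS) systems, which include transverse subgroups of higher rank Lie groups. One would therefore like to know which groups satisfy it, above all among the finitely generated ones.

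Geometrically finite Kleinian groups do, by Sullivan \cite{Sul84}; Dal'bo--Otal--Peign\'e \cite{DOP} treat variable curvature. In higher rank there is one BMS measure for each linear functional $\phi$ that is positive on the limit cone. For relatively Anosov groups all of them are finite, by Kim--Oh \cite{KO} and by \cite{BCZZ2}.

Sullivan asked whether a finite BMS measure forces geometric finiteness. Peign\'e \cite{Pei03} showed that it does not in dimension at least four. Pit--Schapira \cite{PS} then characterized finiteness by positive recurrence, and Schapira--Tapie \cite{ST} introduced the stronger condition of a critical gap at infinity, or strong positive recurrence (SPR). Wen \cite{Wen} proved that both conditions imply finiteness for GPS systems, and gave examples beyond relatively Anosov groups. Kim--Oh--Zimmer \cite{KOZ} showed that the Manhattan hypersurface of a Zariski dense transverse group is $C^1$ and strictly convex near every SPR functional. They deduced that the growth indicator of a Zariski dense relatively Anosov group is strictly concave, as did Reyes--Wang \cite{RW}.

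The geometrically infinite examples of Peign\'e and Wen are Schottky products. They leave out the classical geometrically infinite groups, such as degenerate surface groups. Indeed, for finitely generated subgroups of $\PSL(2,\C)$ Sullivan's characterization is correct. By tameness, a geometrically infinite one has critical exponent $2$, and either its Poincar\'e series converges at $2$ or its BMS measure is the infinite Liouville measure.

Two questions arise. Does Sullivan's characterization survive in the higher rank group $\PSL(2,\C)^k$? And for finitely generated transverse groups, is the critical gap needed, either for finiteness or for the conclusions of \cite{KOZ}? We answer both.

Let $\Gamma\subset\PSL(2,\C)$ be a non-elementary finitely generated torsion-free Kleinian group. Let $k\geq2$, let $\rho_1$ be the inclusion, and let $\rho_2,\dots,\rho_k$ be quasiconformal deformations of $\Gamma$. The \emph{quasiconformal self-joining}
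$$\Gamma_\rho:=\{(\rho_1(\gamma),\dots,\rho_k(\gamma)) \mid \gamma\in\Gamma\}\subset\PSL(2,\C)^k$$
is transverse, and it is relatively Anosov exactly when $\Gamma$ is geometrically finite. If $\Gamma$ is geometrically infinite, then $\Gamma_\rho$ is Zariski dense (over $\R$) exactly when the $\rho_i$ are pairwise non-conjugate in $\mathrm{Isom}(\HH^3)$. The Cartan subspace is $\R^k$, and we put $\one:=(1,\dots,1)$. We call a functional \emph{positive} if it is positive on the limit cone minus the origin. We write $\delta_\phi$ for its critical exponent and $\delta_\infty(\phi)$ for its entropy at infinity.

\begin{thm*}[Theorems \ref{trichotomy} and \ref{kleinian}]
Suppose that $\Gamma$ is geometrically infinite and $\Gamma_\rho$ is Zariski dense. Then every positive $\phi$ satisfies $\phi(\one)>0$ and
$$\delta_\infty(\phi)=\frac{2}{\phi(\one)}.$$
The hyperplane $\cH=\{\phi\mid\phi(\one)=2\}$ contains a closed convex set $\cD$ of positive functionals such that the following holds for every positive $\phi\in\cH$, interior and boundary being taken in $\cH$.
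\begin{enumerate}
\item If $\phi\in\operatorname{int}\cD$, then $\delta_\phi=1$, the Poincar\'e series converges at $1$, and the BMS measure is infinite. This includes all $\phi\in\cH$ with nonnegative coefficients.
\item If $\phi\in\partial\cD$, then $\delta_\phi=1$ and the Poincar\'e series diverges at $1$. The BMS measure is infinite if the conformal boundary of $\Gamma$ is compact, for instance if $\Gamma$ has no parabolics.
\item If $\phi\notin\cD$, then $\delta_\phi>1$, so $\phi$ is SPR, and the BMS measure is finite.
\end{enumerate}
All three cases occur.
\end{thm*}

No lower bound on the injectivity radius is assumed, and cusps are allowed. The one point we leave undecided is the total mass in case (2) when the conformal boundary has punctures. Apart from this, the three cases are the transient, null recurrent and strongly positively recurrent phases of Sarig \cite{Sar}, all displayed by a single group.

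\begin{cor*}[Corollaries \ref{characterization} and \ref{surface}]
Every Zariski dense quasiconformal self-joining has finite BMS measure for a nonempty open set of functionals. It is relatively Anosov if and only if all of its BMS measures are finite. The same holds for every Zariski dense transverse closed surface group without parabolics in $\PSL(2,\C)^k$, $k\geq 2$.
\end{cor*}

The Manhattan hypersurface $\{\delta_\phi=1\}$ contains the flat piece $\cD$. So strict convexity in \cite{KOZ} fails without the gap. For $k=2$, two non-conjugate singly degenerate groups with the same ending lamination have a straight Manhattan curve in the positive quadrant, in contrast with Burger's rigidity theorem for convex cocompact groups \cite{Bur}.

In the first theorem, for groups without parabolics, finiteness is equivalent to SPR. Our second theorem shows that this equivalence fails in higher dimensions, along with the other conclusion of \cite{KOZ}.

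\begin{thm*}[Theorem \ref{nogap}]
For some $n$, there are a finitely generated Zariski dense transverse subgroup of $\SO_0(n,1)\times\SO_0(n,1)$ and a positive functional $\phi$ with finite BMS measure and $\delta_\infty(\phi)=\delta_\phi=1$. The growth indicator of this group is linear on a nonempty open cone, and its Manhattan curve has a corner at $\phi$.
\end{thm*}

The main step towards the first theorem is to show that the differences between the $k$ lengths of an excursion into a degenerate end have exponential moments of every order. It starts from the inflexibility of McMullen \cite{McM} and Brock--Bromberg \cite{BrBr}: deep in the convex core, a quasiconformal conjugacy is nearly conformal. In bounded geometry, Bishop--Jones \cite{BJ2} used this to study differentiability of the conjugacy. In unbounded geometry the small errors could add up along a long excursion. We show that they do not, by comparing the dyadic martingales of the derivative and of the Jacobian.

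Section \ref{background} fixes notation. Section \ref{criteria} gives criteria for finite mass and for convergence of the Poincar\'e series. Section \ref{phases} derives the three phases from a summability property at infinity, which Section \ref{degenerate} proves for Kleinian groups. Section \ref{example} contains the example without a gap.

\section{Background}\label{background}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Self-Joinings}
Let $\Gamma\subset\SO_0(n,1)$ be a non-elementary torsion-free discrete group. Let $\Lambda$ be its limit set and $X\subset\HH^n$ the convex hull of $\Lambda$. Fix $o\in X$ and write $|\gamma|:=d(o,\gamma o)$.

\begin{defn}
Let $k\geq 2$, and let $\rho_1,\dots,\rho_k:\Gamma\to\SO_0(n,1)$ be representations that admit equivariant quasi-isometric embeddings $\Phi_i:X\to\HH^n$, where $\rho_1$ and $\Phi_1$ are the inclusions. The image $\Gamma_\rho$ of $(\rho_1,\dots,\rho_k)$ is called a \emph{self-joining} of $\Gamma$.
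\end{defn}

The group $\Gamma_\rho$ is transverse with respect to a minimal parabolic subgroup, and the boundary maps of the $\Phi_i$ identify its limit set with $\Lambda$. For $x,y\in X$, put
$$\kappa(x,y):=\big(d(\Phi_ix,\Phi_iy)\big)_{i=1}^k\in\R^k .$$
Then $\kappa(\gamma):=\kappa(o,\gamma o)$ is the Cartan projection. Moving $x$ and $y$ by at most $r$ changes $\kappa(x,y)$ by $O(r+1)$. By the Morse lemma,
\begin{equation}\label{additive}
\kappa(x,z)=\kappa(x,y)+\kappa(y,z)+O(1)\qquad\text{for }y\in[x,z].
\end{equation}

For a linear functional $\phi$ on $\R^k$ we abbreviate $\phi(\gamma):=\phi(\kappa(\gamma))$. The coordinate functionals are $\alpha_1,\dots,\alpha_k$, so $\alpha_1(\gamma)=|\gamma|$. The functional $\phi$ is positive if and only if $\phi(\gamma)\geq c|\gamma|-C$ for some $c,C>0$. Positive functionals form an open cone. For these, the Poincar\'e series $\sum_\gamma e^{-s\phi(\gamma)}$ has a critical exponent $\delta_\phi\in(0,\infty)$.

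\subsection{GPS System and BMS Measure}
For distinct $\xi,\eta\in\Lambda$, define
$$\sigma(\gamma,\xi):=\lim_{x\to\xi}\big(\kappa(\gamma^{-1}o,x)-\kappa(o,x)\big),\quad
G(\xi,\eta):=\lim_{\substack{x\to\xi\\ y\to\eta}}\big(\kappa(o,x)+\kappa(o,y)-\kappa(x,y)\big).$$
These are the vectors of Busemann cocycles and of doubled Gromov products of the factors. For positive $\phi$, the triple $(\phi\circ\sigma,\phi\circ\sigma,\phi\circ G)$ is a continuous GPS system in the sense of \cite{BCZZ1}.

For any functional $\phi$, a probability measure $\nu$ on $\Lambda$ is \emph{$\phi$-conformal} if
$$\nu(\gamma A)=\int_Ae^{-\phi(\sigma(\gamma,\xi))}\,d\nu(\xi)$$
for all $\gamma\in\Gamma$ and all Borel sets $A$. Then $\lambda:=e^{\phi\circ G}\,\nu\otimes\nu$ is a $\Gamma$-invariant measure on the set $\Lambda^{(2)}$ of pairs of distinct points. We view $(\xi,\eta)$ as the geodesic line from $\eta$ to $\xi$.

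A positive functional $\phi'$ defines a flow space $\Omega_{\phi'}$, the quotient of $\Lambda^{(2)}\times\R$ by
$$\gamma(\xi,\eta,t)=\big(\gamma\xi,\gamma\eta,t+\phi'(\sigma(\gamma,\xi))\big).$$
The space $\Omega_{\alpha_1}$ is the non-wandering set of the geodesic flow of $\Gamma\backslash\HH^n$. If $\phi$ is positive and $\nu$ is $\delta_\phi\phi$-conformal, then $\lambda\otimes dt$ descends to a \emph{BMS measure} of $\phi$ on $\Omega_{\phi'}$. The usual choice is $\phi'=\phi$. We will see that finiteness does not depend on $\phi'$.

\begin{fact}[\cite{BCZZ1,CZZ}]\label{dichotomy}
Let $\phi$ be positive. There is a $\delta_\phi\phi$-conformal measure $\nu$. If the Poincar\'e series diverges at $\delta_\phi$, then $\nu$ is unique and has no atoms, and the action of $\Gamma$ on $(\Lambda^{(2)},\lambda)$ is ergodic and conservative. Otherwise this action is dissipative.
\end{fact}

In the first case the flow on $\Omega_{\phi'}$ is ergodic and conservative. In the second case it is dissipative, so every BMS measure of $\phi$ is infinite.

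\subsection{Shadows}
Let $S_r(\gamma)$ be the set of $\xi\in\Lambda$ such that the ray $[o,\xi)$ passes within $r$ of $\gamma o$.

\begin{fact}[Shadow Lemma]\label{shadow}
There is $r_0$ such that for every functional $\phi$, every $\phi$-conformal measure $\nu$ and every $r\geq r_0$, we have $\nu(S_r(\gamma))\asymp e^{-\phi(\gamma)}$ uniformly in $\gamma$.
\end{fact}

Sullivan's proof does not need $\phi$ to be positive. Indeed $\nu$ has full support, the set $\gamma^{-1}S_r(\gamma)$ contains one of two fixed open subsets of $\Lambda$, and $\sigma(\gamma,\cdot)=\kappa(\gamma)+O(r+1)$ on it. We enlarge $r_0$ so that some line in $\Lambda^{(2)}$ passes within $r_0$ of $o$.

\subsection{Entropy at Infinity}
Let $\Gamma(R,L)$ be the set of $\gamma\in\Gamma$ such that $d(x,\Gamma o)>R$ for every $x\in[o,\gamma o]$ at distance more than $L$ from both endpoints. This set decreases with $R$ and increases with $L$. Define
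\begin{align*}
\cC&:=\Big\{\phi\ \Big|\ \sum_{\gamma\in\Gamma}e^{-\phi(\gamma)}<\infty\Big\},\\
\cS&:=\Big\{\phi\ \Big|\ \text{for some $R$ and all $L$, }\sum_{\gamma\in\Gamma(R,L)}e^{-\phi(\gamma)}<\infty\Big\}.
\end{align*}
Both sets are convex, and $\cC\subset\cS$.

\begin{defn}
The \emph{entropy at infinity} of a positive functional $\phi$ is $\delta_\infty(\phi):=\inf\{s>0\mid s\phi\in\cS\}$. We say that $\phi$ is \emph{SPR} if $\delta_\infty(\phi)<\delta_\phi$.
\end{defn}

Up to multiplication on both sides by finite sets, the sets $\Gamma(R,L)$ are interleaved with the sets $\Gamma_K$ of excursions outside compact sets used in \cite{ST,Wen}. So this is the same notion as in those papers.

\section{Criteria for Finite BMS Measure and for Convergence}\label{criteria}

Throughout this section, $R\geq 2r_0$ is fixed and constants may depend on it.

\subsection{Kac's Formula}\label{kacsection}
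The use of Kac's formula goes back to \cite{PS,Wen}. We need a version that keeps track of vector-valued return times.

Let $\phi$ be positive, with $\delta_\phi=1$ and $\phi\notin\cC$. Let $\Sigma\subset\Lambda^{(2)}$ be the set of lines that pass within $R+1$ of $o$. Then $0<\lambda(\Sigma)<\infty$. Call $\gamma$ a \emph{mark} of the line $\ell$ if $\gamma^{-1}\ell\in\Sigma$. Order the marks by the projections of the points $\gamma o$ to $\ell$, and break ties by applying a fixed Borel order on $\Sigma$ to the lines $\gamma^{-1}\ell$. The geodesic flow is ergodic and conservative, so for almost every $\ell=(\xi,\eta)\in\Sigma$ the marks form a sequence $(g_j(\ell))_{j\in\Z}$ with $g_0=1$. Put
$$\tau(\ell):=g_1^{-1}\ell,\qquad \mathbf r(\ell):=\sigma(g_1,g_1^{-1}\xi)\in\R^k .$$
The map $\tau$ is a piecewise translation whose orbits are the traces on $\Sigma$ of the $\Gamma$-orbits. So it preserves $\lambda$ and is ergodic. For $j>0$ we have $\xi\in S_{2R+2}(g_j)$, and the cocycle identity gives
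\begin{equation}\label{birkhoff}
\sum_{i=0}^{j-1}\mathbf r(\tau^i\ell)=\sigma(g_j,g_j^{-1}\xi)=\kappa(g_j)+O(1).
\end{equation}

\begin{lemma}\label{kac}
For every positive $\phi'$, the BMS measure of $\phi$ on $\Omega_{\phi'}$ is finite if and only if $\mathbf r$ is $\lambda$-integrable. This holds if $\sum_{\gamma\in\Gamma(R,L)}|\gamma|e^{-\phi(\gamma)}<\infty$ for all $L$.
\end{lemma}

\begin{proof}
The times $t_j:=\phi'(\sigma(g_j,g_j^{-1}\xi))$ tend to $\pm\infty$ as $j\to\pm\infty$. Consider
$$F(\ell,t):=1_\Sigma(\ell)\big(1_{t\geq0}-1_{t\geq\phi'(\mathbf r(\ell))}\big).$$
The sum of its $\Gamma$-translates is $\sum_j(1_{t\geq t_j}-1_{t\geq t_{j+1}})=1$ almost everywhere. Its negative part is integrable, since $\phi'\circ\mathbf r$ is bounded below. Hence the total mass is $\int_\Sigma\phi'\circ\mathbf r\,d\lambda$. The first claim follows, because $\phi'\circ\mathbf r$ and $\|\mathbf r\|$ are both comparable to $|g_1|$ up to additive and multiplicative constants.

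A point of $[o,g_1o]$ far from both endpoints lies within $1$ of $\ell$. If it were within $R$ of $\Gamma o$, there would be a mark between $g_0$ and $g_1$. So $g_1\in\Gamma(R,L)$ for some fixed $L$. Since $G$ is bounded on $\Sigma$, Fact \ref{shadow} gives $\lambda\{g_1=\gamma\}\lesssim e^{-\phi(\gamma)}$. This proves the second claim.
\end{proof}

\subsection{First Returns after a Given Time}
Choose $L_0>2R+2$ with the following property. If two segments have endpoints within $R+1$ of each other, then each point of the first at distance more than $L_0$ from its endpoints lies within $1$ of the second.

For $T\geq1$, let $A_T$ be the set of $\gamma$ with $|\gamma|\geq T-L_0$ such that $d(x,\Gamma o)>R$ whenever $x\in[o,\gamma o]$, $d(x,o)>T+L_0$ and $d(x,\gamma o)>L_0$. Note that $A_T\subset\Gamma(R,T+L_0)$. Put
$$Z_T(\phi):=\sum_{\gamma\in A_T}e^{-\phi(\gamma)}.$$
If $\phi\in\cC$, then $Z_T(\phi)\to0$ as $T\to\infty$.

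\begin{lemma}\label{renewal}
There is $E$, independent of $T$, such that the following hold.
\begin{enumerate}
\item Every $\gamma\in\Gamma$ can be written as $h_1\cdots h_mh$ with $m\geq0$, $h_j\in A_T$, $|h|\leq T+R+1$ and
$$\Big\|\kappa(\gamma)-\kappa(h)-\sum_j\kappa(h_j)\Big\|\leq E(m+1).$$
\item If $Z_T(\phi)<e^{-E\|\phi\|}$ for some $T$, then $\phi\in\cC$.
\item If there is a $\phi$-conformal measure, then $\sup_TZ_T(\phi)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_0=o$. As long as $d(x_j,\gamma o)\geq T$, let $x_{j+1}$ be the first point of $[x_j,\gamma o]$ with $d(x_j,x_{j+1})\geq T$ and $d(x_{j+1},\Gamma o)\leq R+1$. Let $x_m$ be the last point obtained. Choose $\gamma_j$ with $d(\gamma_jo,x_j)\leq R+1$ and $\gamma_0=1$. Put $h_j=\gamma_{j-1}^{-1}\gamma_j$ and $h=\gamma_m^{-1}\gamma$. Comparing $[\gamma_{j-1}o,\gamma_jo]$ with $[x_{j-1},x_j]$ shows that $h_j\in A_T$. The estimate follows from \eqref{additive}.

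(2) By (1), $\sum_\gamma e^{-\phi(\gamma)}\lesssim\sum_m\big(e^{E\|\phi\|}Z_T(\phi)\big)^m$.

(3) By Fact \ref{shadow}, it suffices to bound the overlap of the shadows $S_{r_0}(\gamma)$, $\gamma\in A_T$, independently of $T$. Take finitely many of these shadows that contain a point $\xi$. For each, pick a point of $[o,\xi)$ within $r_0$ of $\gamma o$, and let $\gamma'$ be the element whose point is farthest from $o$. By convexity, each $\gamma o$ is within $2r_0\leq R$ of $[o,\gamma'o]$. Since $\gamma,\gamma'\in A_T$, either $\big||\gamma|-T\big|\leq L_0+R$ or $d(\gamma o,\gamma'o)\leq L_0+R$. So the points $\gamma o$ lie in two balls whose radii do not depend on $T$.
\end{proof}

\begin{cor}\label{open}
If $\phi\in\cC$ lies in a simplex whose vertices are in $\cS$, then $\cC$ contains a neighborhood of $\phi$ in that simplex.
\end{cor}

\begin{proof}
Take $R$ large enough for all the vertices. Then $Z_T$ is finite and continuous on the simplex, by dominated convergence. For large $T$, the inequality in Lemma \ref{renewal}(2) holds at $\phi$, hence near $\phi$.
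\end{proof}

\section{The Three Phases}\label{phases}

Let $\delta:=\delta_{\alpha_1}$ be the critical exponent of $\Gamma$, and let $\cH:=\{\phi\mid\phi(\one)=\delta\}$. Interiors and boundaries of subsets of $\cH$ are taken in $\cH$.

\begin{defn}
The self-joining $\Gamma_\rho$ is \emph{inflexible} if $\delta\alpha_1\in\cC$ and $\cH\subset\cS$.
\end{defn}

\begin{thm}\label{trichotomy}
Let $\Gamma_\rho$ be inflexible, and let $\cD$ be the closure of $\cC\cap\cH$. Then $\cD$ consists of positive functionals. Every positive $\phi$ satisfies $\phi(\one)>0$ and $\delta_\infty(\phi)=\delta/\phi(\one)$. For positive $\phi\in\cH$:
\begin{enumerate}
\item if $\phi\in\operatorname{int}\cD$, then $\delta_\phi=1$ and the Poincar\'e series converges at $1$;
\item if $\phi\in\partial\cD$, then $\delta_\phi=1$ and the Poincar\'e series diverges at $1$;
\item if $\phi\notin\cD$, then $\delta_\phi>1$, and $\phi$ is SPR with finite BMS measure.
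\end{enumerate}
If $\Gamma_\rho$ is Zariski dense, then all three cases occur.
\end{thm}

The next lemma is the reason why case (3) occurs. It prevents $\cD$ from reaching the boundary of the cone of positive functionals.

\begin{lemma}\label{positive}
Let $\Gamma_\rho$ be inflexible and $\phi\in\cH$. If there is a $\phi$-conformal measure $\nu$, then $\phi$ is positive.
\end{lemma}

\begin{proof}
We first show that $\phi(\gamma)\to\infty$ as $|\gamma|\to\infty$. If not, there are $\gamma_j$ with $\phi(\gamma_j)$ bounded above, $\gamma_jo\to\xi\in\Lambda$ and $\gamma_j^{-1}o\to\eta\in\Lambda$. Choose disjoint nonempty open sets $U_1,U_2\subset\Lambda$ whose closures avoid $\eta$. On these sets $\sigma(\gamma_j,\cdot)=\kappa(\gamma_j)+O(1)$, so $\nu(\gamma_jU_1),\nu(\gamma_jU_2)\geq c>0$. Both images shrink to $\xi$, and for each $j$ one of them misses $\xi$. So every punctured neighborhood of $\xi$ has measure at least $c$, which is impossible.

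The functional $2\phi-\delta\alpha_1$ lies in $\cH\subset\cS$. Choose $R\geq2r_0$ accordingly, and then choose $T$ so large that $\phi\geq E\|\phi\|+1$ on $A_T$. Since $Z_T(2\phi-\delta\alpha_1)<\infty$, we also have $\phi(h)\geq\delta|h|/2-C$ on $A_T$. Together these give $c'>0$ such that $\phi(h)-E\|\phi\|\geq c'|h|$ for all $h\in A_T$. Lemma \ref{renewal}(1) now yields $\phi(\gamma)\geq c'|\gamma|-C'$ for all $\gamma\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
We claim that
\begin{equation}\label{halfspace}
\cS=\{\phi\mid\phi(\one)\geq\delta\}.
\end{equation}
The half-space is $\cH+\R_{\geq0}\alpha_1$, so it lies in $\cS$. If $\cS$ contained any other point, then by convexity $\delta\alpha_1$ would be an interior point of $\cS$. Corollary \ref{open} would give $(\delta-\eps)\alpha_1\in\cC$ for some $\eps>0$, contradicting the definition of $\delta$. This proves \eqref{halfspace}. If $\phi$ is positive, then $s\phi\in\cC\subset\cS$ for all $s>\delta_\phi$. Hence $\phi(\one)>0$ and
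\begin{equation}\label{lower}
\delta_\phi\geq\delta_\infty(\phi)=\delta/\phi(\one).
\end{equation}

Let $\cD'$ be the set of $\phi\in\cH$ such that $\phi+\eps\alpha_1\in\cC$ for all $\eps>0$. It contains $\cC\cap\cH$, and it is closed because $\|\kappa(\gamma)\|\lesssim|\gamma|+1$. A positive $\phi\in\cH$ lies in $\cD'$ if and only if $\delta_\phi\leq1$, that is, by \eqref{lower}, if and only if $\delta_\phi=1$.

Let $\phi\in\cD'$. The functional $\phi+\eps\alpha_1$ is positive, because $\phi+\frac\eps2\alpha_1$ is bounded below on $\Gamma$. By \eqref{lower}, its critical exponent lies in $[\delta/(\delta+\eps),1]$. A weak limit, as $\eps\to0$, of the measures given by Fact \ref{dichotomy} is therefore $\phi$-conformal. By Lemma \ref{positive}, $\phi$ is positive. For $0<s<1$, H\"older's inequality and Lemma \ref{renewal}(3) give
$$Z_T\big((1-s)\phi+s\delta\alpha_1\big)\leq Z_T(\phi)^{1-s}Z_T(\delta\alpha_1)^s\longrightarrow0\qquad(T\to\infty).$$
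So $(1-s)\phi+s\delta\alpha_1\in\cC\cap\cH$ by Lemma \ref{renewal}(2). Letting $s\to0$, we conclude that $\cD'=\cD$.

By Corollary \ref{open}, the convex set $\cC\cap\cH$ is open in $\cH$. Hence it is the interior of its closure $\cD$. This proves (1) and (2).

Let $\phi\in\cH\smallsetminus\cD$ be positive. Then $\delta_\phi>1=\delta_\infty(\phi)$, so $\delta_\phi\phi$ is an interior point of $\cS$. It does not lie in $\cC$, since otherwise a smaller multiple of $\phi$ would, by Corollary \ref{open}. Moreover $|\gamma|e^{-\delta_\phi\phi(\gamma)}\lesssim e^{-\phi(\gamma)}$ and $\phi\in\cS$. Lemma \ref{kac}, applied to $\delta_\phi\phi$, proves (3).

Finally, suppose that $\Gamma_\rho$ is Zariski dense. Its limit cone has nonempty interior \cite{Ben}, so it contains a vector that is not a multiple of $\one$. Some functional in $\cH$ is negative on this vector. The positive functionals in $\cH$ thus form a proper open subset of $\cH$, which contains the nonempty closed set $\cD$. As $\cH$ is connected, the two sets differ and $\partial\cD\neq\emptyset$.
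\end{proof}

\section{Degenerate Kleinian Groups}\label{degenerate}

Let $\Gamma\subset\PSL(2,\C)$ be finitely generated, torsion-free, discrete and geometrically infinite, with domain of discontinuity $\cO$. Let $\rho_i(\gamma)=f_i\gamma f_i^{-1}$, where the $f_i$ are quasiconformal and $f_1=\mathrm{id}$. The barycentric extensions \cite{DE} are equivariant quasi-isometries $\Phi_i$ of $\HH^3$. So $\Gamma_\rho$ is a self-joining, and $\kappa(x,y)$ is defined on all of $\HH^3$.

\begin{thm}\label{kleinian}
If $\Gamma_\rho$ is Zariski dense, then it is inflexible with $\delta=2$, and every $\phi\in\cH$ with nonnegative coefficients lies in $\operatorname{int}\cD$. If moreover $\Gamma\backslash\cO$ is compact, then the BMS measure of every $\phi\in\partial\cD$ is infinite.
\end{thm}

By Sullivan's rigidity theorem \cite{Sul81}, Zariski density implies $\cO\neq\emptyset$. We assume this from now on.

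\begin{fact}\label{facts} We use the following results on Kleinian groups.
\begin{enumerate}
\item The surface $\Gamma\backslash\cO$ has finite type \cite{Ahl}. Consequently $\Gamma\backslash\partial X$ meets every thick part of $\Gamma\backslash\HH^3$ in a compact set, and it is compact if $\Gamma\backslash\cO$ is.
\item The manifold $\Gamma\backslash\HH^3$ is tame \cite{Ago,CG}. It has finitely many cusps, its injectivity radius is bounded above on $\Gamma\backslash X$ \cite{Can96}, the limit set has zero area \cite{Can93}, and $\delta=2$ \cite{BJ1}.
\item If the injectivity radius of a complete hyperbolic $3$-manifold $\Gamma'\backslash\HH^3$ is bounded above, then every quasiconformal map conjugating $\Gamma'$ into $\PSL(2,\C)$ is M\"obius \cite[Section 2.3]{McM}.
\end{enumerate}
\end{fact}

Every quasiconformal map between surfaces of finite type is homotopic to one that is conformal near the punctures. By Maskit's extension theorem \cite{Mas}, we may therefore assume, without changing $\rho_i$, that $f_i$ is conformal on the preimage of a neighborhood of the punctures of $\Gamma\backslash\cO$.

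Fix a Margulis constant for which $o$ is in the thick part. The preimage in $\HH^3$ of the thin part is a locally finite disjoint union of tubes, rank one horoballs and rank two horoballs. The boundaries of the rank two horoballs lie within a bounded distance $R_0$ of $\Gamma o$.

\subsection{Dyadic Squares}
We use the upper half-space model, normalized so that $\infty\in\cO$ and $f_i(\infty)=\infty$. We write $|A|$ for the area of $A\subset\C$. For a dyadic square $Q$, let $z_Q\in\HH^3$ be the point at height $\side(Q)$ above its center. If $Q'$ is a child of $Q$, then $d(z_Q,z_{Q'})<1$.

For a quasiconformal homeomorphism $f$ of $\C$, put $J_f(Q):=|f(Q)|/|Q|$. By quasisymmetry, $\Phi_i(z_Q)$ is within bounded distance of the point at height $|f_i(Q)|^{1/2}$ above any point of $f_i(Q)$. Hence, for $\phi=\sum a_i\alpha_i$ with $\sum a_i=2$, and for $Q$ in a fixed bounded region,
\begin{equation}\label{weight}
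e^{-\phi(\kappa(o,z_Q))}\asymp|Q|\,w(Q),\qquad\text{where } w(Q):=\prod_iJ_{f_i}(Q)^{a_i/2}.
\end{equation}

\begin{defn}
A square $Q$ is \emph{$\eps$-good} for $f$ if there are $a\in\C\smallsetminus\{0\}$ and $b\in\C$ with $|f(z)-az-b|\leq\eps|a|\side(Q)$ on $Q$. A dyadic square $Q'\subset Q$ is \emph{reachable} from $Q$ if every dyadic $Q''$ with $Q'\subsetneq Q''\subset Q$ is $\eps$-good. For $x\in Q$, let
$$\Theta_{f,Q}(x):=\sup\Big\{\Big|\log\frac{J_f(Q')}{J_f(Q)}\Big|\ :\ x\in Q',\ Q'\text{ reachable from }Q\Big\}.$$
\end{defn}

The following lemma says that the errors do not add up along a chain of good squares, however long the chain is. The iteration at the end of the proof is that of John--Nirenberg \cite{JN}.

\begin{lemma}\label{martingale}
There is an absolute constant $C_0$ such that for all sufficiently small $\eps$, all $f$ and $Q$, and all integers $m\geq0$,
$$|\{\Theta_{f,Q}>2m\}|\leq(C_0\eps)^m|Q|.$$
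\end{lemma}

\begin{proof}
Write $J=J_f$. Let $A(P)$ and $B(P)$ be the averages of $\partial f$ and $\bar\partial f$ over a square $P$. Suppose that $P$ is an $\eps$-good square with coefficient $a$, or a child of one. Then
\begin{equation}\label{good}
A(P)=a(1+O(\eps)),\qquad B(P)=O(\eps)|a|,\qquad J(P)=|a|^2(1+O(\eps)).
\end{equation}
The first two estimates follow from Stokes' formula. The third holds because $f(P)$ and $aP+b$ differ only within $2\eps|a|\side(P)$ of the boundary of $aP+b$.

We may assume that $Q$ is good, as otherwise $\Theta_{f,Q}=0$. Let $\mathcal F$ be the family of maximal reachable squares $P$ with $|\log(J(P)/J(Q))|>1$. The parent of such a square is good, so $|\log(J(P)/J(Q))|\leq2$ by \eqref{good}.

Fix a depth $n$. Subdivide $Q$, and stop at a square as soon as it belongs to $\mathcal F$, fails to be good, or has depth $n$. This gives a finite partition $\mathcal P$ of $Q$ into squares with good parents. So $|A(P)|^2=(1+O(\eps))J(P)$ for $P\in\mathcal P$ and for $P=Q$. Both $A$ and $J$ are dyadic martingales:
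$$\sum_{P\in\mathcal P}|P|A(P)=|Q|A(Q),\qquad\sum_{P\in\mathcal P}|P|J(P)=|Q|J(Q).$$
Therefore
$$\sum_{P\in\mathcal P}|P|\,|A(P)-A(Q)|^2=\sum_{P\in\mathcal P}|P|\,|A(P)|^2-|Q|\,|A(Q)|^2=O(\eps)|Q|J(Q).$$
For $P\in\mathcal F$, the ratio $|A(P)|^2/|A(Q)|^2$ lies outside $[1/2,2]$, so $|A(P)-A(Q)|^2\gtrsim J(Q)$. Letting $n\to\infty$, we get $\sum_{P\in\mathcal F}|P|\leq C_0\eps|Q|$.

If $m\geq1$ and $\Theta_{f,Q}(x)>2m$, then $x$ lies in some $P\in\mathcal F$ with $\Theta_{f,P}(x)>2(m-1)$. The lemma follows by induction on $m$.
\end{proof}

\subsection{Inflexibility}
We next show that squares far out in the convex core are good. This is a qualitative form of the inflexibility theorems of \cite{McM,BrBr}. We include a proof because we need the statement inside tubes and rank one cusps as well.

\begin{prop}\label{inflexibility}
For all $\eps,c>0$ there is $R_1$ with the following property. If $d(z_Q,X)\leq c$, $d(z_Q,\Gamma o)>R_1$, and $z_Q$ lies in no rank two horoball, then $Q$ is $\eps$-good for every $f_i$.
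\end{prop}

\begin{proof}
Fix $f=f_i$. Given a sequence $z_j\in\HH^3$, choose $g_j\in\PSL(2,\C)$ such that $g_j^{-1}z_j$ is bounded. Let $F_j$ be the map $f\circ g_j$, postcomposed with a M\"obius map so as to fix $0,1,\infty$. The $F_j$ are uniformly quasiconformal, so they form a precompact family. Call $(z_j)$ \emph{flat} if $F_j\to\mathrm{id}$, or equivalently if every limit of the $F_j$ is M\"obius. This does not depend on the $g_j$ or on the coordinates. It is also unchanged if each $z_j$ is moved by an element of $\Gamma$.

Taking the $g_j$ to be similarities, we see that if $(z_{Q_j})$ is flat, then $Q_j$ is eventually $\eps$-good. So let $z_j$ lie outside the rank two horoballs, with $d(z_j,X)\leq c$ and $d(z_j,\Gamma o)\to\infty$. It suffices to find a flat subsequence.

\medskip\noindent\emph{Claim 1.} A sequence $(y_j)$ is flat if $d(y_j,X)$ is bounded, $d(y_j,\Gamma o)\to\infty$, and the injectivity radius at $y_j$ is bounded below.

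\medskip
By Fact \ref{facts}(1), $d(y_j,\partial X)\to\infty$. So $X$ contains balls about $y_j$ whose radii tend to infinity. Choose $g_j$ and $F_j$ for $(y_j)$, and let $F_\infty$ be a limit of the $F_j$. Along a further subsequence, $g_j^{-1}\Gamma g_j$ converges geometrically to a discrete torsion-free group $\Gamma'$. By Fact \ref{facts}(2), the injectivity radius of $\Gamma'\backslash\HH^3$ is bounded above everywhere. Since $F_\infty$ conjugates $\Gamma'$ into $\PSL(2,\C)$, it is M\"obius by Fact \ref{facts}(3).

\medskip\noindent\emph{Claim 2.} Choose $g_j$ and $F_j$ for $(z_j)$. Suppose that for almost every $x\in\C$ there are heights $t_j(x)\to0$ such that the sequence $g_j(x,t_j(x))$ is flat. Then $(z_j)$ is flat.

\medskip
Fix a dyadic square $Q$ and a small $\eps'>0$. Let $V_j$ be the union of the dyadic subsquares of $Q$ that are $\eps'$-good for $F_j$. For almost every $x\in Q$, the dyadic square containing $x$ with side in $[t_j(x),2t_j(x))$ is eventually one of them. So $|Q\smallsetminus V_j|\to0$. Applying \eqref{good} to the maximal squares in $V_j$ gives
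$$\Big|\int_Q\bar\partial F_j\Big|\lesssim\eps'\int_Q|\partial F_j|+|Q\smallsetminus V_j|^{1/2}\,\|DF_j\|_{L^2(Q)}.$$
The derivatives $DF_j$ are bounded in $L^2(Q)$. Letting $j\to\infty$ and then $\eps'\to0$, we get $\int_Q\bar\partial F_\infty=0$ for every limit $F_\infty$. As $Q$ is arbitrary, $F_\infty$ is conformal.

\medskip
We return to $(z_j)$. By Claim 1, we may assume that the injectivity radius at $z_j$ tends to $0$. Then $z_j$ lies in a tube or a rank one horoball $U_j$, and $d(z_j,\partial U_j)\to\infty$. We pass to a subsequence along which the type is constant.

\emph{Case 1: the $U_j$ are tubes.} Their core lengths tend to $0$, so $d(U_j,\Gamma o)\to\infty$. By Fact \ref{facts}(1), the connected set $\partial U_j$ misses $\partial X$ for large $j$. It meets $X$, because $X$ contains both $o$ and the axis of $U_j$. Hence $\partial U_j\subset X$, and every sequence of points $y_j\in\partial U_j$ is flat by Claim 1. Let $x\in\C$ be distinct from the endpoints of the axes of all the tubes $g_j^{-1}U_j$. For large $j$ the point $(x,1)$ lies in $g_j^{-1}U_j$, and the vertical ray below it leaves this tube at a height $t_j(x)\to0$. So Claim 2 applies.

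\emph{Case 2: the $U_j$ are rank one horoballs.} There are finitely many cusps, so we may assume $U_j=U$ for all $j$. Choose coordinates in which $U$ is the region above height $h_0$ and its stabilizer is generated by $z\mapsto z+1$. Write $z_j=(c_j,h_j)$, where $h_j\to\infty$, and take $g_j(z)=h_jz+c_j$ and $t_j=h_0/h_j$. After passing to a subsequence, $|\mathrm{Im}\,g_j(x)|\to\infty$ for all $x$ outside a horizontal line. Fix such an $x$ and put $y_j:=g_j(x,t_j)\in\partial U$. The image of $\partial U$ is a properly embedded cylinder, so $d(y_j,\Gamma o)\to\infty$.

Along any subsequence on which $d(y_j,X)$ is bounded, $(y_j)$ is flat by Claim 1. Suppose instead that $d(y_j,X)\to\infty$. Since $X$ contains the vertical lines over $\Lambda\cap\C$, the Euclidean distance from $g_j(x)$ to $\Lambda\cap\C$ tends to infinity. For $\zeta$ within a fixed Euclidean distance of $g_j(x)$, the segment $[\zeta,\zeta+1]$ then projects to an essential loop in $\Gamma\backslash\cO$ whose Poincar\'e length tends to $0$. So $\zeta$ projects close to a puncture, and $f$ is conformal near $\zeta$. Hence $(y_j)$ is flat in this case too, and Claim 2 applies.
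\end{proof}

\subsection{Summability at Infinity}

\begin{prop}\label{summable}
Every functional $\phi$ with $\phi(\one)=2$ lies in $\cS$.
\end{prop}

\begin{proof}
Write $\phi=\sum a_i\alpha_i$ and $p=\sum|a_i|$. Fix a small $\eps$ with $C_0\eps e^p<1$. For a dyadic square $Q$, Lemma \ref{martingale} gives
\begin{equation}\label{integrable}
\int_QW_Q<\infty,\qquad\text{where } W_Q:=\exp\Big(\tfrac12\sum_i|a_i|\Theta_{f_i,Q}\Big)\leq\sum_i\exp\big(\tfrac p2\Theta_{f_i,Q}\big).
\end{equation}

The orbit $\Gamma o$ lies over a bounded region of $\C$. We ignore the finitely many $\gamma$ for which $\gamma o$ has height more than $1$. If $\gamma o=(x,t)$, let $Q_\gamma$ be a dyadic square containing $x$ with side in $(t/2,t]$. There is $c$ such that $d(z_{Q_\gamma},\gamma o)\leq c$, and such that $z_Q$ is within $c$ of $[o,\gamma o]\subset X$ for every dyadic $Q\supset Q_\gamma$ of side at most $1$. Take $R_1\geq\max(R_0,c)$ as in Proposition \ref{inflexibility}, and put $R=R_1+c+1$.

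Fix $L$. Call $Q\supset Q_\gamma$ a \emph{middle square} of $\gamma$ if $2^{n_0}\side(Q_\gamma)\leq\side(Q)\leq2^{-n_0}$. For a suitable $n_0=n_0(L)$, every middle square of every $\gamma\in\Gamma(R,L)$ satisfies $d(z_Q,\Gamma o)>R_1+1$. We discard the finitely many $\gamma$ without middle squares. Consecutive middle points $z_Q$ are less than $1$ apart, and they are more than $1$ away from the boundaries of the rank two horoballs. So either they all lie in one rank two horoball $U$, or none of them lies in any.

In the first case, $U$ and $\gamma^{-1}U$ are both within bounded distance of $o$. These $\gamma$ therefore lie in finitely many cosets of rank two parabolic subgroups $P\cong\Z^2$. Each $\rho_i(P)$ is a discrete rank two parabolic group, so $\kappa(v)=2\log\|v\|\cdot\one+O(1)$ for nonzero $v\in\Z^2$. These $\gamma$ contribute at most a multiple of $\sum_{v\neq0}\|v\|^{-4}<\infty$.

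In the second case, all middle squares of $\gamma$ are $\eps$-good. So the smallest is reachable from the largest, which we call $Q^\gamma$. By quasisymmetry, $w$ changes by a bounded factor over the last $n_0$ generations. There are only finitely many possible squares $Q^\gamma$. Thus \eqref{weight} gives
$$e^{-\phi(\gamma)}\lesssim|Q_\gamma|\,w(Q_\gamma)\lesssim\int_{Q_\gamma}W_{Q^\gamma}.$$
By \eqref{integrable}, it remains to check that these squares $Q_\gamma$ have bounded overlap. If $Q_{\gamma'}\subset Q_\gamma$, then $Q_\gamma$ is not a middle square of $\gamma'$, since $d(z_{Q_\gamma},\Gamma o)\leq c$. So $\side(Q_\gamma)<2^{n_0}\side(Q_{\gamma'})$. Finally, each square equals $Q_\gamma$ for boundedly many $\gamma$.
\end{proof}

\subsection{The Mass of a Degenerate End}

\begin{prop}\label{infinite}
Suppose that $\Gamma\backslash\cO$ is compact. Let $\phi(\one)=2$ and let $\nu$ be $\phi$-conformal. Then the measure induced by $\lambda\otimes dt$ on $\Omega_{\alpha_1}$ is infinite.
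\end{prop}

\begin{proof}
By Fact \ref{facts}(1), we may enlarge $R_0$ so that $\partial X$ lies within $R_0$ of $\Gamma o$. Fix a small $\eps$ with $kC_0\eps\leq1/2$, and take $R_1>R_0+1$ as in Proposition \ref{inflexibility}, with $c=1$. Since $\Gamma$ is geometrically infinite, there are points $z\in X$ over the thick part with $d(z,\Gamma o)$ arbitrarily large. The constants below do not depend on $z$.

Choose a dyadic square $Q$ with $d(z_Q,z)\leq2$, and let $Q^\sharp:=Q+10\side(Q)$. If $z$ is far from $\Gamma o$, then $z_Q$ and $z_{Q^\sharp}$ lie in $X$ and outside the rank two horoballs. We claim that
\begin{equation}\label{massbound}
\nu(2Q)\gtrsim e^{-\phi(\kappa(o,z))}\quad\text{and}\quad\nu(2Q^\sharp)\gtrsim e^{-\phi(\kappa(o,z))},
\end{equation}
where $tQ$ denotes the concentric dilate of $Q$. We prove the first bound; the second is identical.

If $x\in Q\smallsetminus\Lambda$, then $z_P\notin X$ for all small dyadic squares $P\ni x$. So there is a maximal $P\subset Q$ containing $x$ with $d(z_P,\Gamma o)\leq R_1$. As $\Lambda$ has zero area, these squares tile $Q$ up to a null set. The points above their proper ancestors in $Q$ stay in $X$ and outside the rank two horoballs. Hence each $P$ is reachable from $Q$ for every $f_i$. By Lemma \ref{martingale} with $m=1$, those $P$ with $|\log(J_{f_i}(P)/J_{f_i}(Q))|\leq2$ for all $i$ cover at least half of $Q$.

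For such a square $P$, choose $\gamma$ with $d(z_P,\gamma o)\leq R_1$. Then $S_{r_0}(\gamma)\subset tP$ for a constant $t$. Fact \ref{shadow} and \eqref{weight} give
$$\nu(tP)\gtrsim|P|\,w(P)\gtrsim|P|\,w(Q).$$
If $z$ is far from $\Gamma o$, then $P$ is much smaller than $Q$, so $tP\subset2Q$. By the Vitali covering lemma, there is a subfamily with disjoint dilates $tP$ and with total area $\gtrsim|Q|$. So $\nu(2Q)\gtrsim|Q|\,w(Q)$, which proves \eqref{massbound}.

For limit points $\xi\in2Q$ and $\eta\in2Q^\sharp$, the point $z$ is within bounded distance of all three sides of the triangle with vertices $o,\xi,\eta$. So $G(\xi,\eta)=2\kappa(o,z)+O(1)$, and \eqref{massbound} gives $\lambda(2Q\times2Q^\sharp)\gtrsim1$. Thus the unit vectors based in a ball of fixed radius about $z$ have measure $\gtrsim1$. Since $z$ is thick, this ball projects to $\Gamma\backslash\HH^3$ with bounded multiplicity. There are infinitely many such balls with disjoint projections.
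\end{proof}

\begin{proof}[Proof of Theorem \ref{kleinian}]
The $\rho_i(\Gamma)$-translates of a small disc in $f_i(\cO)$ are disjoint, and their spherical areas are comparable to $e^{-2\alpha_i(\gamma)}$. So $2\alpha_i\in\cC$ for all $i$. Together with Fact \ref{facts}(2) and Proposition \ref{summable}, this shows that $\Gamma_\rho$ is inflexible. By convexity, $\cC\cap\cH=\operatorname{int}\cD$ contains all $\phi\in\cH$ with nonnegative coefficients. The last claim follows from Proposition \ref{infinite} and Lemma \ref{kac}.
\end{proof}

\subsection{Sullivan's Question}
In the next two statements the group may be geometrically finite.

\begin{cor}\label{characterization}
Let $\Gamma_\rho$ be a Zariski dense quasiconformal self-joining of a finitely generated torsion-free Kleinian group $\Gamma$. Then the BMS measure is finite for a nonempty open set of positive functionals. Moreover, the following are equivalent:
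\begin{enumerate}
\item $\Gamma$ is geometrically finite;
\item the BMS measure is finite for every positive functional;
\item the BMS measure is finite for some nonzero functional with nonnegative coefficients.
\end{enumerate}
\end{cor}

\begin{proof}
If $\Gamma$ is geometrically finite, then $\Gamma_\rho$ is relatively Anosov and all its BMS measures are finite \cite{BCZZ2,KO}. Otherwise apply Theorems \ref{trichotomy} and \ref{kleinian}, and Fact \ref{dichotomy}.
\end{proof}

\begin{cor}\label{surface}
Let $S$ be a closed orientable surface of genus at least two. Let $\rho:\pi_1(S)\to\PSL(2,\C)^k$, $k\geq2$, be faithful, with no parabolics in any factor. Suppose that its image is Zariski dense and transverse with respect to a minimal parabolic subgroup. Then the BMS measure is finite for a nonempty open set of positive functionals, and it is finite for all of them if and only if $\rho$ is Anosov.
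\end{cor}

\begin{proof}
Transversality means that the factors $\rho_i$ are discrete and faithful, with equivariantly homeomorphic limit sets. By Mj \cite{Mj1,Mj2}, they have Cannon--Thurston maps, whose fibers determine the ending laminations. The homeomorphisms between the limit sets match attracting fixed points, so they intertwine these maps. Hence the $\rho_i$ have the same ending laminations. By Ahlfors--Bers theory and the ending lamination theorem \cite{BCM}, they are quasiconformally conjugate, after applying complex conjugation to some factors. This does not affect the Cartan projection, so Corollary \ref{characterization} applies.
\end{proof}

Non-Anosov examples are given by any $k$ pairwise non-conjugate singly degenerate representations without parabolics that have the same ending lamination.

\section{An Example of Finite BMS Measure without a Critical Gap}\label{example}

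Let $\psi:\R^k\to\R\cup\{-\infty\}$ be the growth indicator of a Zariski dense self-joining. By Quint \cite{Qui}, $\psi$ is concave, homogeneous and upper semicontinuous. Moreover, $\phi\in\cC$ if $\phi>\psi$ away from $0$, and $\phi\geq\psi$ if $\phi\in\cC$. Hence
\begin{equation}\label{duality}
\psi(v)=\inf_{\phi\in\cC}\phi(v).
\end{equation}

\begin{thm}\label{nogap}
For some $n$, there are a finitely generated Zariski dense self-joining $\Gamma_\rho\subset\SO_0(n,1)^2$ and a positive functional $\phi$ with finite BMS measure and $\delta_\phi=\delta_\infty(\phi)=1$. Moreover, $\psi=\phi$ on a nonempty open cone, and the Manhattan curve is not differentiable at $\phi$.
\end{thm}

We replace the degenerate end by a $\Z^5$-cover, in which excursions have finite mean length, and apply case (2) of Theorem \ref{trichotomy}. Tuning a Schottky product to a critical parameter is an idea used in variable curvature by Peign\'e \cite{Pei11}.

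\subsection{A Finitely Generated Abelian Cover}
The proof of the next lemma is modeled on the Morse theory of \cite{BeBr,JNW}.

\begin{lemma}\label{kernel}
There are a torsion-free convex cocompact group $\Delta$ of isometries of a real hyperbolic space and a finitely generated normal subgroup $N$ with $\Delta/N\cong\Z^5$.
\end{lemma}

\begin{proof}
By Bourdon \cite{Bou}, see also Kapovich \cite{Kap}, the group
$$W=\langle s_i,\ i\in\Z/6\mid s_i^{54}=1,\ [s_i,s_{i+1}]=1\rangle$$
has a discrete, faithful and convex cocompact action on a real hyperbolic space. Let $\Delta$ be the kernel of $W\to(\Z/54)^6$. It is torsion-free, because every element of finite order is conjugate into some $\langle s_i,s_{i+1}\rangle$.

Let $V=\{e_1,\dots,e_5,-e_1-\dots-e_5\}\subset\Z^5$, and identify $\Z/54$, as a set, with $\Z/3\times\Z/3\times V$. For $x\in W$, write the $i$-th coordinate of its image as $(a_i,b_i,v_i)$. Call $i$ \emph{active} at $x$ if
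$$a_i-a_{i+3}=1\quad\text{and}\quad b_i+b_{i+2}+b_{i+4}=i\qquad\text{in }\Z/3.$$
Put $\theta_i(x)=v_i$ if $i$ is active, and $\theta_i(x)=0$ otherwise. Then:
\begin{itemize}
\item $\theta_i$ does not depend on the coordinates $i\pm1$;
\item $\theta_i$ takes each value in $V$ exactly once on each coset $x\langle s_i\rangle$;
\item two distinct indices that are active at $x$ are adjacent in the hexagon $\Z/6$.
\end{itemize}
Define $h:W\to\Z^5$ by $h(1)=0$ and $h(xs)-h(x)=\theta_i(xs)-\theta_i(x)$ for $s\in\langle s_i\rangle$. By the first property, this respects the relations. We have $h(\gamma x)=h(\gamma)+h(x)$ for $\gamma\in\Delta$. Let $N$ be the kernel of $h|_\Delta$.

Let $\chi$ be a nonzero linear functional on $\R^5$, and call $\chi\circ h$ the height. Choose $v\in V$ with $\beta:=\chi(v)>0$. If $i$ is inactive at $x$, let $m_i(x)$ be the element of $x\langle s_i\rangle$ at which $\theta_i=v$. It is higher than $x$ by $\beta$. So the height is unbounded. As this holds for every $\chi$, we get $h(\Delta)\cong\Z^5$.

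Consider the Cayley graph of $W$ for the generating set $\bigcup_i\langle s_i\rangle$. We claim that the vertices of nonnegative height span a connected subgraph. Take a path between two of them. For an edge $xy$ of type $i$, one index $j\in\{i-1,i+1\}$ is inactive at $x$, and hence at $y$. Then $m_j(x)$ and $m_j(y)$ are adjacent. At a vertex $x$, the inactive indices span a connected subgraph of the hexagon. For adjacent inactive indices $j,j'$, the vertices $m_j(x)$ and $m_{j'}(x)$ are both adjacent to the still higher vertex $m_j(m_{j'}(x))$. So we obtain a new path whose minimal height is larger by at least $\beta$, and whose endpoints are higher neighbors of the old ones. Repeating this proves the claim.

The group $\Delta$ acts freely and cocompactly on this graph. So the claim shows that $\chi\circ h|_\Delta$ lies in the Bieri--Neumann--Strebel invariant of $\Delta$. This holds for every nonzero character that vanishes on $N$, so $N$ is finitely generated by \cite[Theorem B1]{BNS}.
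\end{proof}

Restrict $\Delta$ to its smallest invariant totally geodesic subspace $\HH^{n-1}$, and pass to the orientation preserving subgroup. The conclusion of Lemma \ref{kernel} persists, and $\Delta$ is now Zariski dense in $\SO_0(n-1,1)$. Let $\delta$ be its critical exponent, and take $o$ in the convex hull of its limit set, which is also the limit set of $N$. By the counting theorem of Oh--Pan \cite{OP} for $\Z^d$-covers of Zariski dense convex cocompact quotients,
$$\#\{\gamma\in N\mid|\gamma|\leq T\}\asymp e^{\delta T}T^{-5/2}\qquad(T\to\infty).$$
So $N$ has critical exponent $\delta$, and
\begin{equation}\label{moment}
\sum_{\gamma\in N}(1+|\gamma|)e^{-\delta|\gamma|}<\infty.
\end{equation}

\subsection{The Schottky Product}

\begin{proof}[Proof of Theorem \ref{nogap}]
Let $\Delta$ act on $\HH^n\supset\HH^{n-1}$. Choose a loxodromic element $g_0$ whose fixed points lie outside $\partial\HH^{n-1}$ and in distinct $\Delta$-orbits. Let $U\subset\overline{\HH^n}$ be a small closed neighborhood of these two points, which misses $\overline{\HH^{n-1}}$ and has pairwise disjoint $\Delta$-translates. The closure $Y$ of $\Delta o\cup\bigcup_{\gamma\in\Delta\smallsetminus\{1\}}\gamma U$ is disjoint from $U$. Let $g=g_0^m$, with $m$ so large that every nontrivial power of $g$ maps the complement of $U$ into $U$.

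Split a reduced word $\gamma=\gamma_1\cdots\gamma_l$ of $\Delta*\langle g\rangle$ between two syllables, as $\gamma'\gamma''$. One of the points $\gamma'^{-1}o$ and $\gamma''o$ lies in $U$, and the other lies in $Y$. So there is $E'$, independent of $m$, such that
\begin{equation}\label{pingpong}
d(\gamma'o,[o,\gamma o])\leq E'\qquad\text{and}\qquad|\gamma|\geq\sum_j|\gamma_j|-2E'l.
\end{equation}
For large $m$, it follows that $\langle\Delta,g\rangle$ and $\langle\Delta,g^2\rangle$ are convex cocompact copies of $\Delta*\Z$.

Let $\Gamma=N*\langle g\rangle$, which is finitely generated. Let $\rho_2$ be the identity on $N$ and send $g$ to $g^2$. The orbit maps of the two convex cocompact groups give an equivariant quasi-isometric embedding $\Phi_2$ with $\Phi_2(o)=o$. So $\Gamma_\rho$ is a self-joining. Neither projection preserves a proper totally geodesic subspace, so both are Zariski dense. Since $\rho_2$ changes the translation length of $g$, it does not extend to an automorphism of $\SO_0(n,1)$. By Goursat's lemma, $\Gamma_\rho$ is Zariski dense.

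As $m\to\infty$, the sum $\sum_{q\neq0}e^{-\delta|g^q|}$ tends to $0$. By \eqref{moment} and \eqref{pingpong}, the series $\sum_{\gamma\in\Gamma}e^{-\delta|\gamma|}$ is then dominated by a convergent geometric series. Fix such an $m$. Then $\Gamma$ has critical exponent $\delta$, and $\delta\alpha_1\in\cC$.

Write $\gamma\in\Gamma$ as a reduced word in the letters $(N\smallsetminus\{1\})\cup\{g^{\pm1}\}$. The powers of $g$ form a quasigeodesic. So by \eqref{pingpong}, there is $R\geq2r_0$ such that every prefix moves $o$ to within $R$ of $[o,\gamma o]$. If $\gamma\in\Gamma(R,L)$, each of these points is within $L+R$ of $o$ or of $\gamma o$, and a single letter passes from the first kind to the second. So $\Gamma(R,L)\subset FNF$ for a finite set $F=F(L)$. On $N$ we have $\kappa(\gamma)=|\gamma|\one$. Hence \eqref{moment} gives
\begin{equation}\label{finitemoment}
\sum_{\gamma\in\Gamma(R,L)}(1+|\gamma|)e^{-\phi(\gamma)}<\infty\qquad\text{for all $\phi\in\cH$ and all }L.
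\end{equation}
In particular $\Gamma_\rho$ is inflexible. By Theorem \ref{trichotomy}, there is $\phi\in\partial\cD$. It is positive, it satisfies $\delta_\phi=\delta_\infty(\phi)=1$, and its Poincar\'e series diverges at $1$. By \eqref{finitemoment} and Lemma \ref{kac}, its BMS measure is finite.

It remains to study $\psi$. With the notation of Section \ref{kacsection}, let $v:=\int_\Sigma\mathbf r\,d\lambda\in\R^2$.

\medskip\noindent\emph{Claim.} Every $\phi'\in\cC$ satisfies $\phi'(v)>\phi(v)$.

\medskip
Otherwise $(\phi'-\phi)\circ\mathbf r$ has nonpositive mean. Then its Birkhoff sums are at most $1$ infinitely often, almost everywhere. This is Birkhoff's theorem if the mean is negative, and Atkinson's theorem \cite{Atk} if it is zero. By \eqref{birkhoff}, there is $C$ such that for almost every $(\xi,\eta)\in\Sigma$, the point $\xi$ lies in infinitely many shadows $S_{2R+2}(\gamma)$ with $\phi'(\gamma)\leq\phi(\gamma)+C$. By Fact \ref{shadow}, the sum of the $\nu$-measures of these shadows is $\lesssim\sum_\gamma e^{-\phi'(\gamma)}<\infty$. This contradicts the Borel--Cantelli lemma and proves the claim.

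\medskip
The functional $\delta\alpha_1\in\cC$ agrees with $\phi$ on $\one$, so the claim shows that $v$ is not a multiple of $\one$. By the claim and \eqref{halfspace}, every $\phi'\in\cC$ satisfies $\phi'\geq\phi$ on the cone spanned by $\one$ and $v$. Since $\phi$ lies in the closure of $\cC$, formula \eqref{duality} gives $\psi=\phi$ on this cone. Finally, $\one$ and $v$ define two distinct supporting lines of $\cC$ at $\phi$, so the Manhattan curve has a corner there.
\end{proof}

\end{document}
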